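\documentclass[12pt,a4paper]{article}
\usepackage[top=2.3cm,bottom=2.7cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\newcounter{thmcounter}
\numberwithin{thmcounter}{section}
\theoremstyle{definition}
\newtheorem{definition}[thmcounter]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[thmcounter]{Lemma}
\newtheorem{proposition}[thmcounter]{Proposition}
\newtheorem{theorem}[thmcounter]{Theorem}

\def\BC{\mathrm{BC}}
\def\1{{\boldsymbol 1}}
\def\0{{\boldsymbol 0}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\tr{\mathrm{tr}}
\def\diag{\mathrm{diag}}
\def\Lie{\mathrm{Lie}}
\def\ri{{\rm i}}
\def\sgn{{\rm sgn}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\SL{{\rm SL}}
\def\SB{{\rm SB}}
\def\UN{{\rm U}}
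\def\SU{{\rm SU}}
\def\mb{{\mathsf b}}
\def\mg{{\mathsf g}}

\begin{document}
\begin{center}
{\large\bf A short proof of the global model for a Poisson-Lie deformation\\
of the $\boldsymbol{\BC_n}$ Sutherland system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
Feh\'er and G\"orbe obtained a deformation of the trigonometric $\BC_n$ Sutherland
system by reducing the Heisenberg double of $\SU(2n)$. Their main theorem says that
an explicit map on $\C^{n-1}\times\D$ is a global symplectic cross-section of the
gauge orbits. We give a short, self-contained proof for the same map and the same
range of couplings. The constraints reduce to a rank one eigenvalue problem modulo
a $2n$-torus, and this torus is fixed globally by $2n$ matrix entries that never
vanish. The symplectic form is found in a gauge where one Iwasawa factor does not
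depend on the angles, so that a single diagonal matrix entry has to be computed.
\end{abstract}

{\linespread{0.8}\tableofcontents}

\section{Introduction}
\label{sec:1}

Many integrable particle systems are reductions of free motion on a larger phase
space, the classic example being the Sutherland system \cite{KKS}. Such a derivation
produces complete flows, but only on the full reduced phase space. The particle
coordinates often cover just a dense part of that space, and the description of the
remaining points can require considerable labour.

Following Marshall's work \cite{M} on $\SU(n,n)$, Feh\'er and G\"orbe \cite{FG}
reduced the Heisenberg double of $\SU(2n)$, $n\geq2$, and found a deformation of the
trigonometric $\BC_n$ Sutherland system. It depends on real couplings $u,v,x$ with
\be
u<v,\qquad u+v\neq0,\qquad x\neq0,
\label{par}
\ee
which we assume throughout. Their main result \cite[Theorem 4.9]{FG} identifies the
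full reduced phase space, by means of an explicit cross-section $\hat K$, with
\be
\hat M_c=\C^{n-1}\times\D,\qquad
\hat\omega_c=\ri\sum_{j=1}^{n-1}dz_j\wedge d\bar z_j
+\frac{\ri\,dz_n\wedge d\bar z_n}{1-|z_n|^2},
\label{model}
\ee
where $\D$ is the open unit disk. Our aim is to prove this theorem more simply.

The proof in \cite{FG} has four substantial parts. Coinciding particle positions are
excluded by a case analysis and a limiting argument, adapted from \cite{FK1,FK2}.
The general solution of the constraints is imported from \cite[Section 5]{FK1}. For
the Darboux form on a dense subset, the authors follow the long calculation of
\cite{M}, which differentiates all four Iwasawa factors. Finally, the freeness of the
gauge action, the local cross-section and the global cross-section are treated by
three separate arguments. The theorem reappears in \cite{G} and is used in
\cite{FM2}, and its $\SU(n,n)$ analogue is proved along the same route in \cite{FG2}.
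We know of no different proof.

We replace these parts by three observations.
\begin{enumerate}
\item The constraints say that two Hermitian matrices with proportional spectra
differ by a matrix of rank one. Weyl's interlacing inequality gives the range of the
positions at once. The symmetry $x\mapsto-x$ of the equation then gives the unitary
matrix solving it, with no orthogonality relations to verify.
\item The residual gauge group is a $2n$-torus. It acts freely and transitively on
the phases of $2n$ nowhere vanishing matrix entries. This settles existence,
uniqueness and freeness together, on the whole constraint surface.
\item The angle variables can be moved into a unipotent left factor of the group
element. Then the unitary Iwasawa factor on the right does not depend on them, and
the Darboux form follows in a few lines without computing that factor.
\end{enumerate}
Apart from textbook linear algebra and differential geometry, our only input is the
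theorem of Alekseev and Malkin \cite{AM} that the 2-form \eqref{AM} is symplectic.

Several ingredients are due to others. The normal form \eqref{normal}, the equation
\eqref{E} and the comparison of characteristic polynomials come from \cite{FK1,M,FG}.
The complex variables and the non-vanishing entries of $\hat\theta$ come from
\cite{R,FK1,FG}. Lemma \ref{lem:3.2} is an instance of the classical theory of rank
one modifications \cite{Go,BNS,GE}. Feh\'er and Marshall \cite{FM1} found Darboux
coordinates for the dual system by first identifying the flows of the position
variables and then appealing to complex conjugation. We use the same two steps in
Proposition \ref{prop:4.3}; a reality argument also occurs in \cite{FA}.

Section \ref{sec:2} sets up the reduction and Section \ref{sec:3} solves the
constraints. In Section \ref{sec:4} we fix the gauge, compute the symplectic form and
prove the result, stated as Theorem \ref{thm:4.4}. Section \ref{sec:5} contains
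comments. Appendix \ref{sec:A} matches our formulae with those of \cite{FG}; the
proof does not depend on it.

\section{The Hamiltonian reduction}
\label{sec:2}

Matrices of size $2n$ are written in $n\times n$ blocks. We identify diagonal matrices
with vectors, and $\T_n$ is the group of diagonal unitary matrices of size $n$.

\subsection{The symplectic form of the Heisenberg double}
\label{subsec:2.1}

Let $\SB(2n)<\SL(2n,\C)$ be the group of upper triangular matrices with positive
diagonal. Each $K\in\SL(2n,\C)$ has unique Iwasawa decompositions
\be
K=g_Lb_R^{-1}=b_Lg_R^{-1},\qquad g_L,g_R\in\SU(2n),\quad b_L,b_R\in\SB(2n).
\label{Iw}
\ee
Put $\mb_L=db_Lb_L^{-1}$ and $\mg_L=dg_Lg_L^{-1}$, and define $\mb_R,\mg_R$ in the same
way. The invariant pairing $\langle X,Y\rangle=\Im\tr(XY)$ vanishes on
$\Lie(\SU(2n))$ and on $\Lie(\SB(2n))$. The Heisenberg double \cite{STS} is the real
manifold $\SL(2n,\C)$ with the symplectic form \cite{AM}
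\be
\omega=\tfrac12\Im\tr(\mb_L\wedge\mg_L)+\tfrac12\Im\tr(\mb_R\wedge\mg_R).
\label{AM}
\ee
The next formula expresses the known fact that the Iwasawa factors are momentum maps.

\begin{lemma}\label{lem:2.1}
For tangent vectors $X,Y$ at any point,
\be
\omega(X,Y)=\langle\mb_L(X),\mg_L(Y)\rangle-\langle\mg_R(X),\mb_R(Y)\rangle.
\label{one}
\ee
\end{lemma}

\begin{proof}
Differentiating \eqref{Iw} gives $\mg_L-\mb_L=K(\mb_R-\mg_R)K^{-1}$. Pair the values of
this identity on $X$ and on $Y$ to get
\[
\langle\mb_L(X),\mg_L(Y)\rangle+\langle\mg_L(X),\mb_L(Y)\rangle
-\langle\mb_R(X),\mg_R(Y)\rangle-\langle\mg_R(X),\mb_R(Y)\rangle=0.
\]
Adding half of this to the value of \eqref{AM} on $(X,Y)$ gives \eqref{one}.
\end{proof}

\subsection{The constraints and the gauge group}
\label{subsec:2.2}

Let $G_+<\SU(2n)$ and $G_+^\ast<\SB(2n)$ be the block-diagonal subgroups, and let
$\pi\colon\SB(2n)\to G_+^\ast$ be the homomorphism deleting the off-diagonal block.
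The group $G_+\times G_+$ acts by $K\mapsto\eta_LK\eta_R^{-1}$, with momentum map
$\Phi_+(K)=(\pi(b_L),\pi(b_R))$. The constraint of \cite{FG} is
\be
\Phi_+(K)=\mu:=\big(\diag(e^u\nu,e^{-u}\1_n),\ \diag(e^v\1_n,e^{-v}\1_n)\big),
\label{mu}
\ee
where $\nu$ is upper triangular with $\nu_{jj}=1$ and
$\nu_{jk}=(1-e^{-x})e^{(k-j)x/2}$ for $j<k$. For $r\in\C^n$ set
\be
N_x(r)=e^{-x}\big(\1_n+(e^{nx}-1)rr^\dag\big).
\ee
Summing a geometric series shows that $\nu\nu^\dag=N_x(\xi)$, where $\xi$ is the unit
vector with positive components proportional to $e^{-jx/2}$.

The diagonal blocks $b_1,b_2$ of $b_L$ are determined by $(KK^\dag)_{22}=b_2b_2^\dag$
and $((KK^\dag)^{-1})_{11}=(b_1b_1^\dag)^{-1}$. So the left half of \eqref{mu} is
equivalent to
\be
(KK^\dag)_{22}=e^{-2u}\1_n,\qquad\big((KK^\dag)^{-1}\big)_{11}=e^{-2u}N_x(\xi)^{-1}.
\label{left}
\ee
The right half says that, for some $n\times n$ matrix $\alpha$,
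\be
K=g_L\begin{bmatrix}e^{-v}\1_n&\alpha\\\0_n&e^v\1_n\end{bmatrix}.
\ee
Writing $\eta=\diag(\eta(1),\eta(2))$, the action on such $K$ reads
\be
g_L\mapsto\eta_Lg_L\eta_R^{-1},\qquad\alpha\mapsto\eta_R(1)\,\alpha\,\eta_R(2)^{-1}.
\label{act}
\ee

The gauge group $G_\mu<G_+\times G_+$ consists of the pairs for which $\eta_L(1)$
commutes with $\nu\nu^\dag$, that is, preserves the line $\C\xi$. It is compact and
connected, has dimension $4n^2-2n$, and preserves $\Phi_+^{-1}(\mu)$. To specify a gauge
transformation it suffices to have $\det\eta_L=\det\eta_R$, since both matrices can
be rescaled by a common phase. Let $\bar G_\mu$ be the quotient of $G_\mu$ by the
finite group of scalar pairs $(c\1_{2n},c\1_{2n})$, and consider
\be
\pi_\mu\colon\Phi_+^{-1}(\mu)\to M:=\Phi_+^{-1}(\mu)/G_\mu.
\ee
The following is the standard reduction argument \cite{Lu}, included for completeness.

\begin{lemma}\label{lem:2.2}
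Suppose that $\bar G_\mu$ acts freely on $\Phi_+^{-1}(\mu)\neq\emptyset$. Then
$\Phi_+^{-1}(\mu)$ is an embedded submanifold, $M$ is a manifold of dimension $2n$,
$\pi_\mu$ is a submersion, and the restriction of $\omega$ to $\Phi_+^{-1}(\mu)$ equals
$\pi_\mu^\ast\omega_M$ for a unique 2-form $\omega_M$.
\end{lemma}

\begin{proof}
For $Y=(Y_L,Y_R)\in\Lie(G_+\times G_+)$, let $V_Y=Y_LK-KY_R$ be the generating vector
field. On $Y_LK$ we have $\mg_L=Y_L$ and $\mb_R=0$, and on $-KY_R$ we have $\mg_R=Y_R$
and $\mb_L=0$. Hence \eqref{one} gives
\be
\omega(\,\cdot\,,V_Y)=\langle\mb_L,Y_L\rangle+\langle\mb_R,Y_R\rangle
=\langle d\Phi_+\Phi_+^{-1},Y\rangle.
\label{mom}
\ee
The pairing of $\Lie(G_+^\ast)$ with $\Lie(G_+)$ is non-degenerate. If $d\Phi_+$ were not
onto at $K\in\Phi_+^{-1}(\mu)$, then $V_Y(K)=0$ for some $Y\neq0$. This is impossible:
the stabilizer of $K$ lies in $G_\mu$ by \eqref{left}, and so is finite. Thus $\mu$ is a
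regular value and $\Phi_+^{-1}(\mu)$ has dimension $4n^2$. It is a principal bundle over
$M$ with the compact connected group $\bar G_\mu$. The restriction of $\omega$ is closed
and, by \eqref{mom}, annihilates the vertical vectors. Therefore it descends to $M$.
\end{proof}

\section{Solution of the constraints}
\label{sec:3}

\subsection{Reduction to a rank one equation}
\label{subsec:3.1}

Let $\cD$ be the set of quadruples $D=(p,\gamma,\theta,r)$ of the following kind. The
matrix $p$ is real diagonal with $0\geq p_1\geq\dots\geq p_n$, the matrix $\gamma$ is
complex diagonal with $\gamma\bar\gamma=\1_n-e^{2p}$, and $\theta\in\UN(n)$ and
$r\in\C^n$ satisfy
\be
\theta e^{2p}\theta^\dag=e^pN_x(r)e^p.
\label{E}
\ee
Taking determinants shows that $r$ is a unit vector. For $D\in\cD$ and any
$\rho\in\SU(n)$ with $\rho r=\xi$, define
\be
K(D,\rho)=\begin{bmatrix}\rho&\0_n\\\0_n&\1_n\end{bmatrix}
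\begin{bmatrix}\gamma&\ri e^p\\\ri e^p&\bar\gamma\end{bmatrix}
\begin{bmatrix}e^{-v}\1_n&\alpha\\\0_n&e^v\1_n\end{bmatrix},
\label{normal}
\ee
where
\be
\alpha=-\ri e^{-p}(\Lambda\theta^\dag-e^v\bar\gamma),\qquad
\Lambda=\big(e^{-2u}\1_n-e^{-2v}e^{2p}\big)^{1/2}.
\label{alpha}
\ee
The diagonal matrix $\Lambda$ is positive definite because $u<v$. The product of the
first two factors in \eqref{normal} is $g_L$.

\begin{proposition}\label{prop:3.1}
Every $K(D,\rho)$ lies in $\Phi_+^{-1}(\mu)$, and every gauge orbit contains such an element.
\end{proposition}

\begin{proof}
Consider a matrix $K$ of the form \eqref{normal}, \eqref{alpha}, with $p,\gamma$ as
above but with arbitrary $\rho\in\SU(n)$ and an arbitrary complex matrix $\theta$.
Equivalently, $\alpha$ is arbitrary. The right half of \eqref{mu} holds. The second
block row of $K$ and the first block column of $K^{-1}$ are
\[
\begin{bmatrix}\ri e^{-v}e^p&\Lambda\theta^\dag\end{bmatrix}
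\qquad\text{and}\qquad
\begin{bmatrix}e^{-p}\Lambda\theta^\dag e^p\\-\ri e^{-v}e^p\end{bmatrix}\rho^\dag.
\]
So the first equation in \eqref{left} says that $\theta$ is unitary. Given this,
\[
\big((KK^\dag)^{-1}\big)_{11}
=\rho e^p\theta\big(\Lambda^2e^{-2p}+e^{-2v}\1_n\big)\theta^\dag e^p\rho^\dag
=e^{-2u}\rho e^p\theta e^{-2p}\theta^\dag e^p\rho^\dag,
\]
and the second equation in \eqref{left} is \eqref{E} with $r=\rho^\dag\xi$.

It remains to bring any $K\in\Phi_+^{-1}(\mu)$ to this form. By the cosine-sine
decomposition of unitary matrices (see e.g.~\cite{PW}),
\[
g_L=\begin{bmatrix}U_1&\0_n\\\0_n&U_2\end{bmatrix}
\begin{bmatrix}\gamma&\ri\sigma\\\ri\sigma&\gamma\end{bmatrix}
\begin{bmatrix}V_1&\0_n\\\0_n&V_2\end{bmatrix},
\]
where $U_i,V_i\in\UN(n)$, $\sigma$ is diagonal with
$1\geq\sigma_1\geq\dots\geq\sigma_n\geq0$, and $\gamma=(\1_n-\sigma^2)^{1/2}$. Apply
$\eta_R=\diag(V_1,V_2)$ and $\eta_L=\diag(c\1_n,U_2^{-1})$, with a phase $c$ that makes
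the determinants equal. By \eqref{act} we obtain \eqref{normal} with $\sigma$ in place
of $e^p$ and $\rho=cU_1\in\SU(n)$. If $\sigma_n=0$, the last row of this matrix has
norm $e^v$, whereas \eqref{left} requires $e^{-u}$. This is excluded by \eqref{par}, so
we can write $\sigma=e^p$.
\end{proof}

\subsection{The solutions of the rank one equation}
\label{subsec:3.2}

Let $\cC_x$ be the interior of the polyhedron
\be
\bar\cC_x=\{p\in\R^n\mid p_1\leq0,\ \ p_j-p_{j+1}\geq|x|/2\ \ (j<n)\}.
\ee
For $p\in\bar\cC_x$ put
\be
R_j(x,p)=\frac{\sinh(x/2)}{\sinh(nx/2)}\prod_{k\neq j}F_{jk},\qquad
F_{jk}=\frac{\sinh(p_j-p_k-x/2)}{\sinh(p_j-p_k)}.
\label{R}
\ee
Replacing $x$ by $-x$ turns $F_{jk}$ into $F_{kj}$.

\begin{lemma}\label{lem:3.2}
\begin{enumerate}
\item[(i)] If $(p,\gamma,\theta,r)\in\cD$, then $p\in\bar\cC_x$.
\item[(ii)] Let $p\in\bar\cC_x$ and $r\in\C^n$. Equation \eqref{E} has a solution
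$\theta\in\UN(n)$ if and only if $|r_j|^2=R_j(x,p)$ for all $j$. The solutions then form
one coset $\theta\,\T_n$.
\item[(iii)] For any such solution, the vector $s=e^{(n-1)x/2}e^{-p}\theta^\dag e^pr$
satisfies
\be
|s_k|^2=R_k(-x,p),\qquad\sinh(p_k-p_j+x/2)\,\theta_{jk}=\sinh(nx/2)\,r_j\bar s_k.
\label{Cauchy}
\ee
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If Hermitian matrices $P,P'$ differ by a matrix of rank one, their decreasingly
ordered eigenvalues obey Weyl's inequality $\lambda_{j+1}(P)\leq\lambda_j(P')$. Indeed,
the span of the first $j+1$ eigenvectors of $P$, the span of the last $n-j+1$
eigenvectors of $P'$, and $\ker(P-P')$ have a common non-zero vector. Apply this to
$\theta e^{2p}\theta^\dag$ and $e^{-x}e^{2p}$, in both orders, to get
$2p_{j+1}\leq2p_j\mp x$.

(ii) A solution exists if and only if the characteristic polynomial of the right-hand
side of \eqref{E},
\[
\prod_k(t-e^{2p_k-x})-(e^{nx}-1)\sum_je^{2p_j-x}|r_j|^2\prod_{k\neq j}(t-e^{2p_k-x}),
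\]
equals $\prod_k(t-e^{2p_k})$. Both are monic of degree $n$, so it is enough to compare
them at the $n$ distinct points $t=e^{2p_j-x}$. This gives the conditions
\[
|r_j|^2=\frac{1-e^{-x}}{1-e^{-nx}}\prod_{k\neq j}
\frac{e^{2p_j-x}-e^{2p_k}}{e^{2p_j}-e^{2p_k}}=R_j(x,p).
\]
The solutions form one coset because $e^{2p}$ has simple spectrum.

(iii) Conjugating \eqref{E} by $\theta^\dag$ and rearranging gives
$\theta^\dag e^{2p}\theta=e^pN_{-x}(s)e^p$. This is \eqref{E} for $-x$, so (ii) yields
$|s_k|^2$. Multiplying \eqref{E} by $e^{x/2}e^{-p}$ on the left and by $\theta e^{-p}$ on
the right gives
\[
e^{x/2}e^{-p}\theta e^p-e^{-x/2}e^p\theta e^{-p}=2\sinh(nx/2)\,rs^\dag,
\]
which is the second formula.
\end{proof}

\subsection{The residual gauge transformations}
\label{subsec:3.3}

The torus $\T_n\times\T_n$ acts on $\cD$ by
\be
(A,B)\cdot(p,\gamma,\theta,r)=(p,\ A\gamma B^{-1},\ A\theta B^{-1},\ Ar).
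\label{torus}
\ee

\begin{proposition}\label{prop:3.3}
The elements $K(D,\rho)$ and $K(D',\rho')$ are gauge equivalent if and only if $D$ and
$D'$ lie on the same orbit of \eqref{torus}. If the action \eqref{torus} is free, then
$\bar G_\mu$ acts freely on $\Phi_+^{-1}(\mu)$.
\end{proposition}

\begin{proof}
If $D'=(A,B)\cdot D$, then
\be
\eta_L=\diag(\rho'A\rho^{-1},B),\qquad\eta_R=\diag(B,A)
\label{eta}
\ee
have equal determinants and $\eta_L(1)\xi=\xi$. By \eqref{act} they carry $K(D,\rho)$ to
$K(D',\rho')$.

Conversely, let $(\eta_L,\eta_R)\in G_\mu$ carry $K(D,\rho)$ to $K(D',\rho')$, and write
$\eta_R=\diag(B,A)$. The off-diagonal blocks of $g_L$ give
\[
e^{p'}=\eta_L(2)e^pB^{-1},\qquad\rho'e^{p'}=\eta_L(1)\rho e^pA^{-1},
\]
whence $e^{2p'}=Be^{2p}B^{-1}=Ae^{2p}A^{-1}$. The entries of $p$ and $p'$ are strictly
decreasing by Lemma \ref{lem:3.2}(i). So $p'=p$, $A,B\in\T_n$, and \eqref{eta} holds.
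The $(22)$ blocks of $g_L$ and of $K$ give $\gamma'=A\gamma B^{-1}$ and
$\theta'=A\theta B^{-1}$. Finally, $\eta_L(1)\xi=c\xi$ for a phase $c$, which means
$Ar=cr'$. Thus $D'=(c^{-1}A,c^{-1}B)\cdot D$.

If $(D',\rho')=(D,\rho)$ and the torus acts freely, then $A=B=c\1_n$, and \eqref{eta}
gives $\eta_L=\eta_R=c\1_{2n}$. By Proposition \ref{prop:3.1} this proves the last claim.
\end{proof}

\section{Characterization of the reduced phase space}
\label{sec:4}

\subsection{A global gauge fixing}
\label{subsec:4.1}

For $z\in\hat M_c$ define $\hat p(z)$ and the diagonal matrix $\hat\gamma(z)$ by
\be
\begin{gathered}
\hat p_1=\log(1-|z_n|^2),\qquad\hat p_j-\hat p_{j+1}=|z_j|^2+|x|/2\quad(j<n),\\
\hat\gamma_1=z_n\sqrt{2-|z_n|^2},\qquad\hat\gamma_j=\sqrt{1-e^{2\hat p_j}}\quad(j>1).
\end{gathered}
\label{phat}
\ee
Note that $|\hat\gamma_1|^2=1-e^{2\hat p_1}$. The map $\hat p$ is onto $\bar\cC_x$, and
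knowing $\hat p(z)$ is the same as knowing all the moduli $|z_j|$.

To treat both signs of $x$ together, let $\epsilon=\sgn(x)$, read the index $j+\epsilon$
modulo $n$, and put
\be
\begin{aligned}
&a=n,&&y=(z_1,\dots,z_{n-1},1)&&\text{if }x>0,\\
&a=1,&&y=(1,\bar z_1,\dots,\bar z_{n-1})&&\text{if }x<0.
\end{aligned}
\ee
The quantity $\hat p_j-\hat p_k-x/2$ can vanish only for $j\neq a$ and $k=j+\epsilon$, in
which case it equals $\epsilon|y_j|^2$. Accordingly, at $p=\hat p(z)$ all the factors
$F_{jk}$ in \eqref{R} are positive, except possibly
\[
F_{j,j+\epsilon}=\frac{\sinh|y_j|^2}{\sinh(|y_j|^2+|x|/2)},\qquad j\neq a.
\]
Since $\sinh(t)/t$ is smooth and positive on $\R$, we can write, for all $j$,
\be
R_j(x,\hat p)=|y_j|^2f_j^2,\qquad R_{j+\epsilon}(-x,\hat p)=|y_j|^2h_j^2,
\ee
with unique smooth positive functions $f_j,h_j$ on $\hat M_c$. They depend on $z$ only
through $\hat p(z)$.

\begin{definition}\label{def:4.1}
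Let $\hat D(z)=(\hat p,\hat\gamma,\hat\theta,\hat r)$, where
\be
\hat r_j=y_jf_j,\qquad\hat s_{j+\epsilon}=y_jh_j,\qquad
\hat\theta_{jk}=\frac{\sinh(nx/2)\,\hat r_j\overline{\hat s_k}}{\sinh(\hat p_k-\hat p_j+x/2)}.
\label{hat}
\ee
The entries whose denominator can vanish are understood as the smooth functions
\be
\hat\theta_{j,j+\epsilon}=-\sinh(n|x|/2)\,f_jh_j\,\frac{|y_j|^2}{\sinh|y_j|^2},\qquad j\neq a.
\label{piv}
\ee
For a unit vector $w$ with $w_a>0$, let $Z(w)$ be the matrix with $a$-th column $w$ and
\[
Z(w)_{ak}=-\bar w_k,\qquad Z(w)_{jk}=\delta_{jk}-\frac{w_j\bar w_k}{1+w_a},\qquad j,k\neq a.
\]
Set $\hat\rho(z)=Z(\xi)Z(\hat r(z))^{-1}$.
\end{definition}

Here $\hat r$ is a unit vector, because \eqref{E} is solvable for $(\hat p,\hat r)$ by
Lemma \ref{lem:3.2}(ii). The matrix $Z(w)$ rotates the $a$-th basis vector into $w$ and
is the identity on the orthogonal complement of these two vectors, so it lies in
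$\SU(n)$. Thus $\hat\rho$ is a smooth map to $\SU(n)$ with $\hat\rho\,\hat r=\xi$.

By the \emph{pivots} of a quadruple $(p,\gamma,\theta,r)$ we mean its $2n$ entries
\be
r_a,\qquad\theta_{j,j+\epsilon}\quad(1\leq j\leq n),\qquad\gamma_j\quad(2\leq j\leq n).
\ee
By \eqref{phat}, \eqref{hat} and \eqref{piv}, the pivots of $\hat D(z)$ never vanish and
depend only on $\hat p(z)$.

\begin{proposition}\label{prop:4.2}
Each $\hat D(z)$ belongs to $\cD$, and $(A,B,z)\mapsto(A,B)\cdot\hat D(z)$ is a bijection
from $\T_n\times\T_n\times\hat M_c$ onto $\cD$.
\end{proposition}

\begin{proof}
For the first claim we may assume, by continuity, that all $z_j\neq0$. Lemma
\ref{lem:3.2} provides a solution $\theta$ of \eqref{E} for $(\hat p,\hat r)$, and its
vector $s$ satisfies $|s_k|=|\hat s_k|$. Replacing $\theta$ by $\theta B^{-1}$ replaces
$s$ by $Bs$, so we can arrange $s=\hat s$. Then \eqref{Cauchy} says that
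$\theta=\hat\theta$.

Now let $D=(p,\gamma,\theta,r)\in\cD$. By Lemma \ref{lem:3.2}(i), $p=\hat p(z^0)$ for some
$z^0$. By Lemma \ref{lem:3.2}(ii), $r=A\hat r(z^0)$ and $\theta=A\hat\theta(z^0)B^{-1}$ for
some $A,B\in\T_n$. So the pivots of $D$ have the same non-zero moduli as those of
$\hat D(z^0)$. Call $D$ \emph{normalized} if the pivots themselves agree. This does not
depend on the choice of $z^0$, and every $\hat D(z)$ is normalized.

A torus element $(A,B)$ multiplies the pivots by $A_a$, by $A_j/B_{j+\epsilon}$ for
$1\leq j\leq n$, and by $A_j/B_j$ for $2\leq j\leq n$. These $2n-1$ ratios compare
neighbouring terms of the sequence
\[
A_1,\ B_{1+\epsilon},\ A_{1+\epsilon},\ \dots,\ B_{1+(n-1)\epsilon},\ A_{1+(n-1)\epsilon},\ B_1,
\]
which lists each entry of $A$ and $B$ once. Hence the $2n$ multipliers can be prescribed
to be arbitrary phases, and they determine $(A,B)$. It follows that exactly one torus
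element normalizes $D$.

It remains to show that a normalized $D$ equals $\hat D(z)$ for exactly one $z$. The
equation $\hat p(z)=p$ fixes the moduli $|z_j|$. It also implies $|\hat r_j|=|r_j|$ and
$|\hat\gamma_j|=|\gamma_j|$, and that the pivots agree. The entries $\hat r_j$ $(j\neq a)$
and $\hat\gamma_1$ are positive multiples of $y_j$ and $z_n$. So there is exactly one
choice of the phases of the non-zero $z_j$ for which $\hat r=r$ and $\hat\gamma=\gamma$.
For this $z$, Lemma \ref{lem:3.2}(ii) gives $\theta\in\hat\theta\,\T_n$. Every column of
$\theta$ contains a pivot, and therefore $\theta=\hat\theta$.
\end{proof}

\subsection{Darboux coordinates on a dense open subset}
\label{subsec:4.2}

For $p\in\cC_x$, let $\theta(p),r(p),\rho(p)$ be the values of $\hat\theta,\hat r,\hat\rho$
at the point $z$ with positive coordinates and $\hat p(z)=p$. They are real and depend
smoothly on $p$. Since $\gamma$ does not occur in \eqref{E}, we may put all the angles
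into $\gamma$. For $(p,q)\in\cC_x\times\R^n$ define
\be
D(p,q)=\big(p,\ e^{\ri q}(\1_n-e^{2p})^{1/2},\ \theta(p),\ r(p)\big)\in\cD,\qquad
\cK(p,q)=K(D(p,q),\rho(p)).
\label{real}
\ee

\begin{proposition}\label{prop:4.3}
We have $\cK^\ast\omega=\sum_{j=1}^ndq_j\wedge dp_j$.
\end{proposition}

\begin{proof}
Multiplying out \eqref{normal} and using $\gamma\bar\gamma+e^{2p}=\1_n$, we find
\be
\cK=\begin{bmatrix}\1_n&-\ri\rho\gamma e^{-p}\\\0_n&\1_n\end{bmatrix}
\begin{bmatrix}\0_n&\ri e^v\rho e^{-p}\\\ri e^{-v}e^p&\Lambda\theta^\dag\end{bmatrix}.
\label{fac}
\ee
The first factor lies in $\SB(2n)$ and the second is independent of $q$. So, with
$\partial_j=\partial/\partial q_j$ and the matrix unit $E_{jj}$,
\[
\mg_R(\partial_j)=0,\qquad
\mb_L(\partial_j)=\begin{bmatrix}\0_n&\gamma_je^{-p_j}\rho E_{jj}\\\0_n&\0_n\end{bmatrix}.
\]
From \eqref{normal} we read off $(\mg_L)_{21}=\ri e^p(\bar\gamma\,dp-d\bar\gamma)\rho^\dag$.
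Lemma \ref{lem:2.1} now gives
\[
(\cK^\ast\omega)(\partial_j,\,\cdot\,)
=\Re\big(|\gamma_j|^2dp_j-\gamma_j\,d\bar\gamma_j\big)
=(1-e^{2p_j})\,dp_j-\tfrac12\,d(1-e^{2p_j})=dp_j.
\]
Thus the closed form $\cK^\ast\omega-\sum_jdq_j\wedge dp_j$ is annihilated by every
$\partial_j$. It is therefore the pull-back of a form on $\cC_x$, and it suffices to show
that $\cK^\ast\omega$ restricts to zero on the submanifold $q=0$.

There the diagonal blocks of $\cK$ are real and the off-diagonal blocks are imaginary.
So $C\cK C^{-1}$ is real for $C=\diag(\1_n,\ri\1_n)$. Conjugation by $C$ preserves
$\SU(2n)$ and $\SB(2n)$, and hence preserves $\omega$. Real matrices have real Iwasawa
factors, so the traces in \eqref{AM} are real and the restriction vanishes.
\end{proof}

\subsection{The global model}
\label{subsec:4.3}

We can now prove Theorem 4.9 of \cite{FG}, together with the smoothness of $M$.

\begin{theorem}\label{thm:4.4}
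Let $n\geq2$ and assume \eqref{par}. The smooth map
\be
\hat K\colon\hat M_c\to\SL(2n,\C),\qquad\hat K(z)=K(\hat D(z),\hat\rho(z)),
\label{Khat}
\ee
given by \eqref{normal}, \eqref{alpha} and Definition \ref{def:4.1}, is injective. Its
image is contained in $\Phi_+^{-1}(\mu)$ and meets each gauge orbit exactly once, and
$\hat K^\ast\omega=\hat\omega_c$. The reduced phase space $(M,\omega_M)$ is a smooth
symplectic manifold, and $\pi_\mu\circ\hat K$ is a symplectomorphism from
$(\hat M_c,\hat\omega_c)$ onto it.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:3.1}, \ref{prop:3.3} and \ref{prop:4.2}, the map $\hat K$ takes
values in $\Phi_+^{-1}(\mu)$, the map $\pi_\mu\circ\hat K$ is a bijection, and $\bar G_\mu$
acts freely. This proves the set-theoretic claims. Lemma \ref{lem:2.2} applies, and
$\pi_\mu\circ\hat K$ is smooth.

On the dense set where all $z_j\neq0$, write locally $z_j=|z_j|e^{\ri\phi_j}$, and put
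$p=\hat p(z)$ and $A_j=B_{j+\epsilon}=y_j/|y_j|$. By \eqref{hat}, $\hat r=Ar(p)$ and
$\hat\theta=A\theta(p)B^{-1}$. Comparing the phases of $\gamma$, we obtain
$\hat D(z)=(A,B)\cdot D(p,q)$, where for either sign of $x$
\be
q_1=\phi_n-\phi_1,\qquad q_k=\phi_{k-1}-\phi_k\quad(1<k<n),\qquad q_n=\phi_{n-1}.
\label{angles}
\ee
Hence $\pi_\mu(\hat K(z))=\pi_\mu(\cK(p,q))$. Pulling back $\omega_M$ and using
Proposition \ref{prop:4.3} and \eqref{phat}, we get
\begin{align*}
\hat K^\ast\omega
&=d\phi_n\wedge dp_1+\sum_{j<n}d\phi_j\wedge d(p_{j+1}-p_j)\\
&=\frac{d|z_n|^2\wedge d\phi_n}{1-|z_n|^2}+\sum_{j<n}d|z_j|^2\wedge d\phi_j=\hat\omega_c.
\end{align*}
By continuity, $(\pi_\mu\circ\hat K)^\ast\omega_M=\hat K^\ast\omega=\hat\omega_c$ on all of
$\hat M_c$. As $\hat\omega_c$ is non-degenerate and both manifolds have dimension $2n$,
the bijection $\pi_\mu\circ\hat K$ is a local diffeomorphism. It is therefore a
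diffeomorphism that identifies $\omega_M$ with $\hat\omega_c$.
\end{proof}

\section{Discussion}
\label{sec:5}

The largest saving comes from the place given to the angles. In \cite{M,FG} they
multiply the unitary matrix $\theta$, which corresponds to the quadruple
$(\1_n,e^{\ri q})\cdot D(p,q)$. In that gauge $g_R$ depends on them. In the gauge
\eqref{real} they occur only in the unipotent factor of \eqref{fac}. As a result, the
proof of Proposition \ref{prop:4.3} needs no formula for $\theta(p)$ or $\rho(p)$, only
that these unitary matrices are real. It does not even use equation \eqref{E}.

Each condition in \eqref{par} has one role: $u<v$ makes $\Lambda$ invertible,
$u+v\neq0$ gives $\sigma_n>0$, and $x\neq0$ separates the positions. Equation \eqref{E}
also governs the reductions studied in \cite{FK1,M,FG2}, so the argument of Lemma
\ref{lem:3.2} is available there. We have not examined whether a similar choice of
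pivots shortens the construction of the dual global model in \cite{FM2}.

\appendix

\section{Comparison with the original formulae}
\label{sec:A}

We check that \eqref{Khat} is the map $\hat K$ of \cite[Theorem 4.9]{FG}. That map has
the form \eqref{normal}, \eqref{alpha}, with $\hat p$ and $\hat\gamma$ as in \eqref{phat},
with $\rho=\kappa(x)\hat\zeta(x,z)^{-1}$, and with
$\theta^\dag=\hat\theta(-x,\bar z)=\hat\theta(x,z)^\dag$. The matrix $\kappa(x)$ is $Z(\xi)$
by its definition. The smooth matrices $\hat\zeta$ and $\hat\theta$ of \cite{FG} are
determined by their values on the dense set where all $z_j\neq0$, which are
\be
\hat\zeta(x,z)=\tau_{(x)}\zeta(x,\hat p)\tau_{(x)}^{-1},\qquad
\hat\theta(x,z)=\tau_{(x)}\theta(x,\hat p)\tilde\tau_{(x)}^{-1}.
\label{orig}
\ee
Here $\tau_{(x)}$ and $\tilde\tau_{(x)}$ are the matrices $A$ and $B$ from the proof of
Theorem \ref{thm:4.4}, and $\zeta(x,p)=Z(r(p))$. In the notation \eqref{R}, the entries
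of $\theta(x,p)$ are
\[
\theta_{jj}=\prod_{m\neq j}(F_{jm}F_{mj})^{1/2},\qquad
\theta_{jk}=\frac{\sinh(x/2)}{\sinh(p_k-p_j)}\prod_{m\neq j,k}(F_{jm}F_{mk})^{1/2}
\quad(j\neq k).
\]
Inserting \eqref{R} into \eqref{hat} at positive $z$ gives exactly these entries, so
$\theta(x,p)=\theta(p)$. Also $AZ(r(p))A^{-1}=Z(Ar(p))=Z(\hat r)$, since $A_a=1$. Thus
\eqref{orig} agrees with Definition \ref{def:4.1}. The angles \eqref{angles} are the
variables $\hat q$ of \cite{FG}.

The entrywise formulae in Definition 4.7 of the arXiv text of \cite{FG} that we used
contain two misprints. The factor $\sinh$ in the denominators of $\hat\zeta_{jn}$ and
$\hat\zeta_{j1}$ should stand under a square root, and the formula for $\hat\theta_{jk}$
needs the opposite sign when $k=1$. Both corrections are forced by \eqref{orig}, which
is how these matrices enter Lemma 4.8 and the proof of Theorem 4.9 there.

\begin{thebibliography}{99}

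\bibitem{AM} A.Yu.~Alekseev and A.Z.~Malkin,
\emph{Symplectic structures associated to Lie-Poisson groups},
Commun. Math. Phys. 162 (1994) 147--173.

\bibitem{BNS} J.R.~Bunch, C.P.~Nielsen and D.C.~Sorensen,
\emph{Rank-one modification of the symmetric eigenproblem},
Numer. Math. 31 (1978) 31--48.

\bibitem{FA} L.~Feh\'er and V.~Ayadi,
\emph{Trigonometric Sutherland systems and their Ruijsenaars duals from symplectic
reduction}, J. Math. Phys. 51 (2010) 103511; arXiv:1005.4531.

\bibitem{FG} L.~Feh\'er and T.F.~G\"orbe,
\emph{On a Poisson-Lie deformation of the $\BC_n$ Sutherland system},
Nucl. Phys. B 901 (2015) 85--114; arXiv:1508.04991.

\bibitem{FG2} L.~Feh\'er and T.F.~G\"orbe,
\emph{The full phase space of a model in the Calogero-Ruijsenaars family},
J. Geom. Phys. 115 (2017) 139--149; arXiv:1603.02877.

\bibitem{FK1} L.~Feh\'er and C.~Klim\v c\'ik,
\emph{Poisson-Lie interpretation of trigonometric Ruijsenaars duality},
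Commun. Math. Phys. 301 (2011) 55--104; arXiv:0906.4198.

\bibitem{FK2} L.~Feh\'er and C.~Klim\v c\'ik,
\emph{Self-duality of the compactified Ruijsenaars-Schneider system from
quasi-Hamiltonian reduction}, Nucl. Phys. B 860 (2012) 464--515; arXiv:1101.1759.

\bibitem{FM1} L.~Feh\'er and I.~Marshall,
\emph{The action-angle dual of an integrable Hamiltonian system of
Ruijsenaars--Schneider--van Diejen type},
J. Phys. A 50 (2017) 314004; arXiv:1702.06514.

\bibitem{FM2} L.~Feh\'er and I.~Marshall,
\emph{Global description of action-angle duality for a Poisson-Lie deformation of the
trigonometric $\BC_n$ Sutherland system},
Ann. Henri Poincar\'e 20 (2019) 1217--1262; arXiv:1710.08760.

\bibitem{Go} G.H.~Golub,
\emph{Some modified matrix eigenvalue problems}, SIAM Rev. 15 (1973) 318--334.

\bibitem{G} T.F.~G\"orbe,
\emph{Integrable many-body systems of Calogero-Ruijsenaars type},
PhD thesis, 2017; arXiv:1705.01333.

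\bibitem{GE} M.~Gu and S.C.~Eisenstat,
\emph{A stable and efficient algorithm for the rank-one modification of the symmetric
eigenproblem}, SIAM J. Matrix Anal. Appl. 15 (1994) 1266--1276.

\bibitem{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg,
\emph{Hamiltonian group actions and dynamical systems of Calogero type},
Comm. Pure Appl. Math. 31 (1978) 481--507.

\bibitem{Lu} J.-H.~Lu,
\emph{Momentum mappings and reduction of Poisson actions}, in: Symplectic Geometry,
Groupoids, and Integrable Systems, Springer, 1991, pp.~209--226.

\bibitem{M} I.~Marshall,
\emph{A new model in the Calogero-Ruijsenaars family},
Commun. Math. Phys. 338 (2015) 563--587; arXiv:1311.4641.

\bibitem{PW} C.C.~Paige and M.~Wei,
\emph{History and generality of the CS decomposition},
Linear Algebra Appl. 208/209 (1994) 303--326.

\bibitem{R} S.N.M.~Ruijsenaars,
\emph{Action-angle maps and scattering theory for some finite-dimensional integrable
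systems III. Sutherland type systems and their duals},
Publ. RIMS 31 (1995) 247--353.

\bibitem{STS} M.A.~Semenov-Tian-Shansky,
\emph{Dressing transformations and Poisson group actions},
Publ. RIMS 21 (1985) 1237--1260.

\end{thebibliography}

\end{document}
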